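\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SITES}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MA}{\mathfrak{M}}
\newcommand{\fpvd}{\mathfrak{F}}
\newcommand{\REG}{\mathcal{R}}
\newcommand{\FS}{\fpvd(\SITES)}
\newcommand{\FI}{\fpvd(\SITES_1)}
\newcommand{\FII}{\fpvd(\SITES_2)}
\let\leq\leqslant
\let\geq\geqslant

\title{Farthest-Polygon Voronoi Diagrams: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cheong et al.\ proved that the farthest-site Voronoi diagram of $k$
  disjoint connected polygonal sites in general position, with $n$ edges in
  total, has complexity $O(n)$ and can be computed in $O(n\log^3 n)$ time.
  We give a short, self-contained proof of both results. It rests on the
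  fact that the points nearer to one site than to another form a connected
  set. This fact bounds the size of the diagram, and it tells a binary search
  along a medial axis which way to go. The algorithm is deterministic and
  takes $O(n\log^2 n\log k)$ time for $k\geq 2$. We also recover the tight
  bound of $2k-2$ on the number of components of the Voronoi regions.
\end{abstract}

\section{Introduction}

The farthest-site Voronoi diagram of a family $\SITES$ of sites records, for
every point of the plane, which site is farthest away. Distance to a site is
measured to its nearest point. The diagram answers farthest-site queries, and
it yields the smallest disk that meets every site.

Its size depends on the sites. For $n$ line segments it is linear, and
Aurenhammer et al.~\cite{adk} compute the diagram in $O(n\log n)$ time. For
$k$ finite sets with $n$ points in total one obtains the farthest-color
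Voronoi diagram~\cite{abellanas}, whose size can be $\Theta(nk)$~\cite{hks}.
Cheong et al.~\cite{cheong} considered $k$ disjoint connected polygonal sites
with $n$ edges in total. They showed that this \emph{farthest-polygon Voronoi
diagram} has complexity $O(n)$, and they gave a divide-and-conquer algorithm
with running time $O(n\log^3 n)$. The difficulty is that bisectors can be
closed curves. When two diagrams are merged, a closed boundary between them
cannot be reached from infinity and has to be searched for.

Zhu and Xu~\cite{zhuxu} later reported an $O(n\log^2 n)$ algorithm, which
they describe as simpler than the original. We have not been able to consult
its details, and we do not match its running time. Bae~\cite{bae} and Mantas
et al.~\cite{mantas} give conditions under which farthest-color diagrams have
linear size. Iacono et al.~\cite{iacono} speed up the corresponding search
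for diagrams with straight edges. Bae et al.~\cite{bop} use the linear bound
of Cheong et al.\ in their analysis of higher-order diagrams of polygons.

We prove both theorems of Cheong et al.\ from the beginning, under the same
hypotheses. Our main idea is to argue with \emph{nearest}-site regions, whose
connectivity is obvious. Let $y$ lie on the medial axis of a site $P$, and
suppose that another site $Q$ is at least as far from $y$. The segments from
$y$ to its two nearest points on $P$ close up, through $P$, to a polygon. The
set of points nearer to $Q$ than to $P$ is connected and avoids this polygon,
so it lies on one side. Hence one whole side is excluded from the farthest
region of $P$.

This observation lets us treat every arc of a medial axis on its own, and
much of the original proof disappears. We need neither pockets nor the tree
structure of the medial axis, and there is no catalogue of vertex types. One
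binary-search procedure replaces the two parametric searches, the selection
of candidate arcs, and the derandomization. A plain graph search replaces the
synchronized sweep of two cells and its charging argument. No envelope is
computed at infinity.

The outline of the algorithm is still that of Cheong et al.: divide and
conquer, find starting points on the medial axes, and trace from them. We
also take from~\cite{cheong} the use of fibers, the Davenport--Schinzel
argument, and the idea of maximizing the distance along a closed curve.
Lemma~\ref{lem:cut} is a form of their first lemma with a different proof;
Papadopoulou and Lee~\cite{pl} use a similar property for Hausdorff Voronoi
diagrams. The test in Lemma~\ref{lem:test} descends from the cylinder
condition of~\cite{cheong}. Our search is what parametric
search~\cite{megiddo} reduces to when it is applied to point location by
slabs.

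Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:structure}
bounds the complexity of the diagram, Section~\ref{sec:algorithm} gives the
algorithm, and Section~\ref{sec:conclusion} contains some final remarks.

\section{Preliminaries}
\label{sec:prelim}

A \emph{polygonal site} is a connected union of finitely many line segments
that meet only at common endpoints. Its \emph{features} are its corners and
its open edges, and its complexity is the number of edges. Throughout,
$\SITES$ is a family of $k$ pairwise disjoint polygonal sites of total
complexity~$n$. A disk \emph{touches} a corner that lies on its boundary, and
it touches an edge if it is tangent to the line of that edge at a point of
the closed edge. As in~\cite{cheong}, we assume \emph{general position}: four
features are never touched by one disk, three corners are never collinear,
and distinct edges are never parallel.

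Let $\Psi_P(x)$ be the distance from a point $x$ to a site $P$.

\begin{lemma}
  \label{lem:segment}
  Let $P\neq Q$ be sites, let $x$ satisfy $\Psi_P(x)\leq\Psi_Q(x)$, and let
  $p$ be a point of $P$ nearest to $x$. Then $\Psi_P(z)<\Psi_Q(z)$ for every
  point $z\neq x$ of the segment $xp$.
\end{lemma}
\begin{proof}
  The open disk about $x$ with radius $|xp|$ avoids $Q$. It contains the
  closed disk about $z$ with radius $|zp|$, except for the point $p$, and
  $p\notin Q$.
\end{proof}

Since $P$ is connected, it follows that the sets $\{\Psi_P<\Psi_Q\}$ and
$\{\Psi_P\leq\Psi_Q\}$ are path-connected, and that the second is the closure
of the first.

\paragraph{Medial axes.}
Classifying the points outside $P$ by their nearest feature of $P$ divides
them into open \emph{cells}. The boundaries between these cells form the
\emph{medial axis} $\MA(P)$. If $P$ has complexity $m$, this is a plane graph
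with $O(m)$ straight or parabolic arcs, and it can be computed in
$O(m\log m)$ time~\cite{fortune,yap}. We take arcs to be closed; they meet
$P$ only at their endpoints. An arc that separates the cell of a corner from
the cell of an incident edge is a \emph{spoke}, and lies on a ray from that
corner. An interior point of any other arc has two distinct nearest points on
$P$, and the open segments leading to them lie in the two cells separated by
the arc.

A \emph{normal} of a feature $w$ is a ray that starts on $w$ and, if $w$ is
an edge, is perpendicular to it. Each point in the cell of $w$ lies on one
normal of $w$. A normal that meets the cell does so in an initial segment,
which ends on $\MA(P)$ or is unbounded.

\paragraph{Farthest-polygon Voronoi diagrams.}
For a family $\T$ of sites put $\Phi_\T=\max_{P\in\T}\Psi_P$, and write
$\Phi=\Phi_\SITES$. The \emph{Voronoi region} $\REG(P)$ is the open set on
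which $P$ is the only farthest site. Its connected components are
\emph{Voronoi components}. The diagram $\FS$ is the subdivision obtained by
cutting each region $\REG(P)$ along $\MA(P)$. Each of its cells belongs to a
feature $w$, and on the closure of that cell $\Phi$ is the distance to $w$.
An arc of $\FS$ is \emph{pure} if it separates two regions, and \emph{medial}
if it is part of a medial axis. At a vertex $x$, the disk about $x$ with
radius $\Phi(x)$ touches three features of farthest sites. The vertex is
\emph{pure}, \emph{mixed} or \emph{medial} according to whether these
features belong to three sites, two sites or one. For a single site,
$\fpvd(\{P\})$ is $\MA(P)$ together with $P$.

We clip all diagrams and medial axes to a square $B=[-L,L]^2$, and regard
$\partial B$ as part of each diagram. The number $L$ is so large that $B$
contains all sites, vertices and bounded arcs in its interior, and each
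unbounded end of an arc crosses $\partial B$ once. Clipping therefore loses
no information.

Let $x\in\REG(P)$ lie in a cell of the feature $w$, and move $x$ outward
along its normal. By Lemma~\ref{lem:segment}, it remains in $\REG(P)$ up to
and including the first point on $\MA(P)$ or $\partial B$. So a normal of $w$
meets a cell of $w$ in at most one segment. We call this segment a
\emph{fiber}.

\paragraph{Point location.}
As usual, an operation on a constant number of algebraic objects of bounded
degree takes constant time. The algorithm treats $L$ as a symbol. Each of its
tests is a condition of bounded complexity on $L$ and $O(1)$ input
coordinates, so it has the same outcome for all large $L$, and this is the
outcome we use.

Given a subdivision with $N$ straight or parabolic arcs, draw a vertical line
through every vertex and every point of vertical tangency. Within each of the
resulting \emph{slabs} the arcs are ordered from bottom to top, and two
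consecutive arcs bound a \emph{trapezoid} that lies in one face. Balanced
search trees for all these ordered lists can be built in $O(N\log N)$ total
time~\cite{st}. With them, a point is located in $O(\log N)$ time.

\section{Structure and complexity}
\label{sec:structure}

We begin with the observation described in the introduction.

\begin{lemma}
  \label{lem:cut}
  Let $y$ be an interior point of an arc $\alpha$ of $\MA(P)$, and let
  $Q\neq P$ be a site with $\Psi_Q(y)\geq\Psi_P(y)$. Then $\Psi_Q>\Psi_P$
  holds throughout one of the two parts of $\alpha\setminus\{y\}$.
\end{lemma}
\begin{proof}
  If $\alpha$ is a spoke, Lemma~\ref{lem:segment} applies to the part between
  $y$ and the corner. Otherwise $y$ has two nearest points $a\neq b$ on $P$.
  The segments $ya$ and $yb$ and a simple path in $P$ from $a$ to $b$ form a
  simple closed polygon $\Gamma$. By Lemma~\ref{lem:segment}, we have
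  $\Psi_P\leq\Psi_Q$ on $\Gamma$. So the connected set $\{\Psi_Q<\Psi_P\}$
  lies on one side of $\Gamma$. Its closure is $\{\Psi_Q\leq\Psi_P\}$, and
  hence $\Psi_Q>\Psi_P$ everywhere on the other side.

  The open segments $ya$ and $yb$ lie in the two cells separated by $\alpha$.
  Thus $\alpha$ crosses $\Gamma$ at $y$. It meets $\Gamma$ nowhere else,
  except possibly at an endpoint on $P$, where $\Psi_Q>\Psi_P$ anyway. The
  two parts of $\alpha\setminus\{y\}$ therefore run on opposite sides of
  $\Gamma$.
\end{proof}

For an arc $\alpha$ of $\MA(P)$ and a nonempty family $\T$ of other sites,
let
\[
  J(\alpha,\T)=\{x\in\alpha : \Psi_P(x)\geq\Phi_\T(x)\}.
\]

\begin{lemma}
  \label{lem:interval}
  The set $J(\alpha,\T)$ is empty, a point, or a closed subarc of $\alpha$.
  Every point of $\alpha$ with $\Psi_P=\Phi_\T$ is an endpoint of this set.
\end{lemma}
\begin{proof}
  The set is closed. If $y$ lies strictly between two of its points, then
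  $\Psi_Q(y)<\Psi_P(y)$ for all $Q\in\T$ by Lemma~\ref{lem:cut}.
\end{proof}

The same connectivity controls the diagram along $\partial B$.

\begin{lemma}
  \label{lem:boundary}
  If the regions of $j$ sites meet $\partial B$, then the pure arcs divide
  $\partial B$ into at most $\max(1,2j-2)$ parts.
\end{lemma}
\begin{proof}
  Label each part with its farthest site. Adjacent parts have different
  labels. Suppose that labels $P,Q,P,Q$ occur in this cyclic order. Since $B$
  is convex and contains the sites, Lemma~\ref{lem:segment} gives a path in
  $B\cap\{\Psi_Q<\Psi_P\}$ between the two parts labeled $P$. Likewise there
  is a path in $B\cap\{\Psi_P<\Psi_Q\}$ between the two parts labeled $Q$.
  These paths are disjoint but have alternating ends on $\partial B$, which
  is impossible. So the labels form a cyclic Davenport--Schinzel sequence of
  order two. For $j\geq2$, such a sequence has length at most
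  $2j-2$~\cite{sa}.
\end{proof}

\begin{theorem}
  \label{thm:size}
  The farthest-polygon Voronoi diagram of disjoint polygonal sites of total
  complexity $n$ has complexity $O(n)$.
\end{theorem}
\begin{proof}
  We may assume $k\geq2$. The medial axes have $O(n)$ vertices and arcs. By
  Lemma~\ref{lem:interval} with $\T=\SITES\setminus\{P\}$, an arc of $\MA(P)$
  contributes at most one medial arc and two mixed vertices to $\FS$.

  Let $c$ be the number of Voronoi components. Following a fiber shows that
  each component meets $\partial B$ or contains the interior of a medial arc.
  With Lemma~\ref{lem:boundary}, this gives $c=O(n)$.

  The pure arcs and $\partial B$ form a plane graph with $c$ bounded faces.
  Every vertex has degree at least two, because a pure arc has different
  regions on its two sides. A pure vertex has degree at least three: by
  Lemma~\ref{lem:segment}, moving from it directly away from any of its three
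  sites leads into the region of that site. By Euler's formula, there are at
  most $2c-2$ vertices of degree three or more. So $\FS$ has $O(n)$ vertices,
  and hence $O(n)$ arcs and cells.
\end{proof}

This is all that the algorithm needs. The rest of this section recovers the
finer bounds of~\cite{cheong}. Following a suggestion in the conclusion of
that paper, we pass to the sphere. There we use a theorem of
Janiszewski~\cite{janiszewski,bing}: if two compact connected subsets of the
sphere have connected complements and a connected intersection, then the
complement of their union is connected.

\begin{lemma}
  \label{lem:bounded}
  If $\REG(P)$ has a bounded component $C$, then $\REG(P)=C$.
\end{lemma}
\begin{proof}
  Map the sites to the sphere by stereographic projection, and let $\psi_Q$
  be the spherical distance to the image of $Q$. For $Q\neq P$ put
  $W_Q=\{\psi_P\leq\psi_Q\}$. By the triangle inequality, a shortest path
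  from a point of $W_Q$ to $P$ stays in $W_Q$. So all sets formed from the
  $W_Q$ by unions and intersections are connected. Similarly, the complement
  of $W_Q$ is connected through $Q$. Adding the sets $W_Q$ one at a time and
  applying Janiszewski's theorem, we see that the complement $R^*$ of their
  union is connected.

  For $x\notin P$, let $D(x)$ be the open disk about $x$ with radius
  $\Psi_P(x)$, and let $h(x)$ be the center of the spherical cap onto which
  it projects. This cap is the largest one about $h(x)$ that avoids $P$.
  Hence $h$ is a homeomorphism from $\R^2\setminus P$ onto an open set,
  namely the set of points outside $P$ whose largest such cap has a closure
  that misses the pole. Moreover, $x\in\REG(P)$ if and only if $D(x)$ meets
  all other sites, that is, if and only if $h(x)\in R^*$.

  The closure $\overline C$ is compact and disjoint from $P$. So the open set
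  $h(C)=h(\overline C)\cap R^*$ is also closed in $R^*$. It therefore equals
  $R^*$, and $C=\REG(P)$.
\end{proof}

\begin{theorem}
  \label{thm:components}
  For $k\geq2$, the diagram $\FS$ has $O(k)$ pure vertices and at most $2k-2$
  Voronoi components, of which at most $k-1$ belong to any one region. Both
  bounds on components are attained.
\end{theorem}
\begin{proof}
  Let $b$ components be bounded. By Lemma~\ref{lem:bounded}, they use up $b$
  sites, so Lemma~\ref{lem:boundary} gives
  $c\leq b+\max(1,2(k-b)-2)\leq 2k-2$. We saw above that there are at most
  $2c-2$ pure vertices. If a region has several components, then each of them
  owns a part of $\partial B$. No two of these parts are adjacent, so there
  are at most $k-1$ of them.

  For tightness we use a variant of the example in~\cite{cheong}. The case
  $k=2$ is trivial. Otherwise, take distinct unit vectors $u_1,\dots,u_{k-1}$
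  in cyclic order. Let $P_i$ consist of the two segments from $-2^iu_i$ to
  $\pm2^iu_i^\perp$; these sites lie in disjoint annuli. Let $P_0$ be the
  boundary of a small triangle around the origin. Far out on a ray with
  direction $u$, the farthest site is the one that minimizes
  $g_P(u)=\max_{p\in P}\langle p,u\rangle$, provided that it is unique. For
  $i\geq1$, the function $g_{P_i}$ vanishes at $u_i$ and is positive
  elsewhere, while $g_{P_0}$ is positive everywhere. So $P_i$ is farthest in
  direction $u_i$. If the triangle is small enough, $P_0$ is farthest in some
  direction $v_i$ between $u_i$ and its successor.

  Draw a ray with direction $u_i$ from a corner of $P_0$ that is extreme in
  that direction. Its far points are nearer to $P_0$ than to $P_i$, so by
  Lemma~\ref{lem:segment} the entire ray misses $\REG(P_0)$. These rays and
  $P_0$ separate the directions $v_i$ from each other. Thus $\REG(P_0)$ has
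  $k-1$ components, and the other $k-1$ regions are nonempty. The argument
  survives a small perturbation into general position.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

\begin{theorem}
  \label{thm:main}
  The farthest-polygon Voronoi diagram of $k$ disjoint polygonal sites of
  total complexity $n$ can be computed deterministically in $O(n\log^3 n)$
  time. More precisely, $O(n\log^2 n\log k)$ time suffices for $k\geq2$.
\end{theorem}
\begin{proof}
  First compute every diagram $\fpvd(\{P\})$ and prepare it for point
  location. This takes $O(n\log n)$ time, and allows us to evaluate any
  $\Psi_P$ in $O(\log n)$ time. Split $\SITES$ into families $\SITES_1$ and
  $\SITES_2$ of $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ sites, and
  compute their diagrams recursively. Lemmas~\ref{lem:find}
  and~\ref{lem:merge} below merge the two diagrams in $O(n\log^2 n)$ time.
  The recursion has $\lceil\log_2k\rceil$ levels, and each site takes part in
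  at most one merge per level.
\end{proof}

It remains to describe the merge. Call the sites of $\SITES_1$ red and those
of $\SITES_2$ blue, and write $\Phi_i=\Phi_{\SITES_i}$. After preparing $\FI$
and $\FII$ for point location, we can evaluate $\Phi_1$ and $\Phi_2$, and
find sites that attain them, in $O(\log n)$ time. A point of $B$ is
\emph{red} if $\Phi_1>\Phi_2$ there, \emph{blue} if $\Phi_1<\Phi_2$, and
\emph{purple} otherwise. The set $\Pi$ of purple points is a union of pure
arcs of $\FS$. The remaining arcs of $\FS$ are the red parts of the arcs of
$\FI$ and the blue parts of the arcs of $\FII$. So our task is to compute
$\Pi$.

A \emph{seed} is a purple point that lies on $\partial B$ or on the medial
axis of one of its farthest sites.

\begin{lemma}
  \label{lem:seed}
  Every connected component of $\Pi$ contains a seed.
\end{lemma}
\begin{proof}
  Let $x$ maximize $\Phi$ on the component, put $r=\Phi(x)$, and suppose that
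  $x$ is not a seed. Take a red site $P$ and a blue site $Q$ at distance $r$
  from $x$. Near $x$, each of $\Psi_P$ and $\Psi_Q$ is the distance to a
  single feature, and so is convex. Let $u$ and $v$ be their gradients at
  $x$. These are unit vectors pointing away from the two nearest points, so
  $u\neq v$.

  For small $\varepsilon>0$, Lemma~\ref{lem:segment} shows that
  $x+\varepsilon u$ is red and $x+\varepsilon v$ is blue. On the circle of
  radius $\varepsilon$ about $x$, a shortest arc between these two points
  therefore contains a purple point $z$. The angles that $z-x$ makes with $u$
  and $v$ add up to at most $\pi$. If one of them is acute, then $\Phi(z)>r$
  by convexity. Otherwise both are right angles and $u=-v$. As no two edges
  are parallel, one of the two features is then a corner, and
  $\Phi(z)\geq\sqrt{r^2+\varepsilon^2}>r$. But $\Pi$ has finitely many
  components, all compact, so for small $\varepsilon$ the point $z$ lies in
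  the component of $x$. This contradicts the choice of $x$.
\end{proof}

\begin{lemma}
  \label{lem:find}
  All seeds can be computed in $O(n\log^2 n)$ time.
\end{lemma}

We prove this in Section~\ref{sec:seeds}, and first finish the merge.

\begin{lemma}
  \label{lem:merge}
  Given $\FI$, $\FII$ and the seeds, $\FS$ can be computed in $O(n\log n)$
  time.
\end{lemma}
\begin{proof}
  Cut each cell of $\FI$ and $\FII$ along the fibers whose normals pass
  through a vertex of the cell (other than the feature of the cell itself).
  Call these fibers \emph{walls}, and call the closures of the resulting
  parts \emph{pieces}. This is a trapezoidal decomposition, with normals in
  place of vertical lines. Since a normal meets the cell in a single fiber,
  a piece is bounded by at most two segments of normals and two arcs. There
  are $O(n)$ pieces by Theorem~\ref{thm:size}. We find them by sorting the
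  vertices of each cell by their normals, and prepare both decompositions for
  point location.

  A \emph{node} is a purple point on the boundary of a piece of either
  decomposition. We claim that there are $O(n)$ nodes. Those on $\partial B$
  are counted by Lemma~\ref{lem:boundary}. A node on an arc of $\FI$ or
  $\FII$ is a vertex of $\FS$, so these are counted by
  Theorem~\ref{thm:size}. Finally, a wall carries at most one node. Indeed,
  if a point on a wall of $\FI$ is purple, then by Lemma~\ref{lem:segment}
  all points of the wall nearer to its feature are blue; the same holds for
  $\FII$ with the colors exchanged.

  The nodes divide $\Pi$ into \emph{links}, each contained in one piece of
  $\FI$ and one piece of $\FII$. In the intersection of two such pieces,
  $\Pi$ is the bisector of their two features, and can be computed in
  constant time. By general position, a node lies in $O(1)$ pieces, and point
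  location finds them. So in $O(\log n)$ time we obtain the $O(1)$ links at a
  given node, together with their other ends. We now run a graph search from
  the seeds, keeping the visited nodes in a balanced search tree. It takes
  $O(n\log n)$ time, and by Lemma~\ref{lem:seed} it finds all of $\Pi$.

  To assemble $\FS$, cut the arcs of $\FI$ and $\FII$ at the nodes, and test
  the color of one interior point of each part. Keep the red parts from $\FI$
  and the blue parts from $\FII$, discard the walls, and join consecutive
  links that lie on the same bisector. This too takes $O(n\log n)$ time.
\end{proof}

\subsection{Computing the seeds}
\label{sec:seeds}

Fix a red site $P$, an arc $\alpha$ of $\MA(P)$, and an endpoint $s$ of
$\alpha$. For $y\in\alpha$, let $[s,y]$ be the subarc from $s$ to $y$. Put
$J=J(\alpha,\SITES_2)$. If $J$ is nonempty, let $x^*$ be its first point as
seen from $s$. Although we do not know $x^*$, we can compare it with any
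point of $\alpha$.

\begin{lemma}
  \label{lem:test}
  There is an $O(\log n)$-time test that, given $y\in\alpha$, decides whether
  $x^*\in[s,y]$, provided that $J$ is nonempty.
\end{lemma}
\begin{proof}
  Find a blue site $Q$ farthest from $y$. If $\Psi_Q(y)\leq\Psi_P(y)$, then
  $y\in J$ and the answer is yes. Otherwise put $J_Q=J(\alpha,\{Q\})$. This
  set contains $J$ and misses $y$, and it is connected by
  Lemma~\ref{lem:interval}. So the answer is yes exactly when $J_Q$ meets
  $[s,y]$.

  Join every point of $[s,y]$ to its nearest points on the two features that
  define $\alpha$, and let $K$ be the union of these segments. The set $K$
  has constant complexity. Its boundary consists of parts of $P$ and of the
  segments drawn from $s$ and $y$. Let $z$ be any corner of $Q$. We claim
  that
  \[
    J_Q\cap[s,y]\neq\emptyset
    \quad\Longleftrightarrow\quad
    s\in J_Q\ \text{ or }\ z\in K .
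  \]
  If $z$ lies on a segment drawn from $x\in[s,y]$, then
  $\Psi_Q(x)\leq|xz|\leq\Psi_P(x)$, so $x\in J_Q$. Conversely, suppose that
  $J_Q$ meets $[s,y]$ and $s\notin J_Q$. Then $\Psi_P<\Psi_Q$ at both $s$ and
  $y$, and hence on all of $\partial K$ by Lemma~\ref{lem:segment}. The
  connected set $\{\Psi_Q\leq\Psi_P\}$ meets $K$ and avoids $\partial K$. It
  therefore lies in $K$, and it contains $z$.

  The condition on the right takes one evaluation of $\Psi_Q$ and constant
  further time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
  We first find $x^*$. We maintain a closed subarc $\beta$ that contains it,
  starting from $\beta=\alpha$. Let $f$ be a vertical line, or an arc of
  $\FII$ that spans a slab containing $\beta$. Split $\beta$ at the $O(1)$
  points where it meets $f$ (if they overlap, at the ends of the overlap).
  With $O(1)$ tests from Lemma~\ref{lem:test}, select a part that contains
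  $x^*$, and make it the new $\beta$. After this step, which takes
  $O(\log n)$ time, $\beta$ lies weakly on one side of $f$.

  A binary search over the vertical lines of $\FII$ thus confines $\beta$ to
  one closed slab. A second binary search, over the arcs in that slab,
  confines it to one closed trapezoid. There $\Phi_2$ is the distance to a
  single known feature, so we can compute $J\cap\beta$ in constant time. Its
  first point is $x^*$. If $J$ is empty, the answers of the test are
  meaningless, but the searches still end in some trapezoid, and we find that
  $J\cap\beta$ is empty. In both cases the time is $O(\log^2 n)$.

  Do this from both ends of every arc of every red medial axis, and then
  again with the colors exchanged. By Lemma~\ref{lem:interval}, every seed
  not on $\partial B$ is among the $O(n)$ points found, and we recognize the
  seeds by evaluating the distances. The total time is $O(n\log^2 n)$.

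  For the seeds on $\partial B$, sort the vertices of $\FI$ and $\FII$ along
  $\partial B$. Between two consecutive ones, $\Phi_1$ and $\Phi_2$ are
  distances to fixed features, and we solve $\Phi_1=\Phi_2$ in constant time.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We have reproved the linear size of farthest-polygon Voronoi diagrams and the
$O(n\log^3 n)$ bound for computing them. The two central steps,
Lemmas~\ref{lem:cut} and~\ref{lem:test}, are the same argument: the points
nearer to $Q$ than to $P$ form a connected set, which cannot cross a curve
made of parts of $P$ and of shortest segments from excluded points to $P$.
This is where it matters that the sites are connected, and it explains why
the bounds fail for sites that are finite point sets.

Every step of the merge takes $O(n\log n)$ time, except for the search along
the medial axes. A faster search would therefore improve
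Theorem~\ref{thm:main} directly. We do not know whether the diagram can be
computed in $O(n\log n)$ time.

\end{document}
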